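# Counting Subgraphs in Fully Dynamic Graphs with Differential Privacy under Continual Observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subgraph counts are basic statistics of a network, and they must be republished as edges come and go. We study how accurately this can be done with edge differential privacy when an $N$-vertex graph undergoes $T$ insertions and deletions. Even for triangles, the known upper and lower bounds, due to Raskhodnikova and Steiner, are polynomially far apart. We show that neither is tight. Under event-level approximate differential privacy, the optimal additive error for counting triangles in streams of maximum degree $D$ is, up to polylogarithmic factors,
$$\min\big(T^{3/8}D^{5/8},\ T^{1/4}D,\ N^{1/2}D^{3/2}\big).$$
Our mechanism is private on all streams and is not told $D$. We also determine the optimal error for every fixed connected pattern when $T\ge N^2$. For a pattern with $r\ge3$ vertices, it is $N^{r-2}\min((T/N)^{1/4},N^{1/2})$ if the pattern is a star, and $N^{r-2}\min((T/N)^{3/8},T^{1/4},N)$ otherwise. Finally, we close the remaining gaps for triangles under item-level privacy, both pure and approximate.

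## 1 Introduction

The edges of a social or communication network are often sensitive. Differential privacy [DMNS06] allows statistics of such a network to be published while protecting each edge. When the network changes, the statistics must be updated, and the guarantee must cover everything published over time. This is the *continual observation* (or *continual release*) model of Dwork et al. [DNPR10] and Chan et al. [CSS11].

We consider the number of copies of a small pattern, such as a triangle, in a *fully dynamic* graph, where edges are both inserted and deleted.

**Definition 1.1 (Graph stream, $\mathsf{Count}_H$).** A *graph stream* $x$ of length $T$ on the vertex set $[N]$ is a sequence of $T$ entries applied to an initially empty graph. Each entry inserts an absent edge, deletes a present edge, or is a no-op $\bot$. Let $A_t$ be the adjacency matrix after $t$ entries. The *maximum degree* $D_x$ is the largest degree that occurs at any time (or $1$ if no edge is ever inserted). For a graph $H$, let $\#_H(A)$ be the number of subgraphs of $A$, not necessarily induced, that are isomorphic to $H$. The problem $\mathsf{Count}_H$ is to estimate $\#_H(A_t)$ after each entry. We call it $\mathsf{Triangles}$ when $H$ is a triangle.

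**Definition 1.2 (Accuracy).** A mechanism for $\mathsf{Count}_H$ is *$\alpha$-accurate* on $x$ if, with probability at least $0.99$, all $T$ of its answers have additive error at most $\alpha$.

We use the two notions of neighboring streams from [RS25].

**Definition 1.3 (Neighboring streams).** Two graph streams are *event-neighbors* if one arises from the other by replacing with $\bot$ either a single update or two successive updates of the same edge. They are *item-neighbors* if they differ only in updates of one edge.

A mechanism $\mathcal M$ is *$(\varepsilon,\delta)$-event-level-DP* if $\Pr[\mathcal M(x)\in\mathcal S]\le e^\varepsilon\Pr[\mathcal M(x')\in\mathcal S]+\delta$ for all event-neighbors $x,x'$ and all sets $\mathcal S$ of answer sequences. *Item-level-DP* is defined likewise. Privacy is *pure* if $\delta=0$ and *approximate* otherwise.

Jain, Kalemaj, Raskhodnikova, Sivakumar and Smith [JKRSS23] showed that deletions force error polynomial in $T$ for counting distinct elements, even at the event level. Raskhodnikova and Steiner [RS25] brought these methods to graphs. For $\mathsf{Triangles}$ at the event level, they placed the optimal error between
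$$\Omega\big(\min(T,\ T^{1/3}N^{2/3},\ N^2)\big)\quad\text{and}\quad\tilde O\big(\min(T,\ \sqrt{TN},\ T^{1/3}N,\ N^3)\big).$$
Their work also leaves polynomial gaps for bounded-degree streams and for item-level privacy. We close all of these gaps, and we extend the event-level answer to arbitrary connected patterns.

### 1.1 Our results

Table 1 gives an overview. Constants may depend on the pattern $H$. The notation $\tilde O$ hides factors polynomial in $\log(TN)$, $1/\varepsilon$ and, when $\delta>0$, $\log(1/\delta)$. Define
$$\Psi(T,N,D)=\min\big(T^{3/8}D^{5/8},\ T^{1/4}D,\ N^{1/2}D^{3/2}\big).$$

| Setting | Lower bound [RS25] | Upper bound [RS25] | Optimal error |
|---|---|---|---|
| Event-level, $T\ge N$ | $T^{1/3}N^{2/3},\ N^2$ | $\sqrt{TN},\ T^{1/3}N,\ N^3$ | $T^{3/8}N^{5/8},\ T^{1/4}N,\ N^2$ |
| Event-level, degree $D$, large $N$ | $T^{1/3}D^{2/3},\ T^{1/4}D$ | $\sqrt{TD},\ T^{1/3}D$ | $T^{3/8}D^{5/8},\ T^{1/4}D$ |
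| Item-level, large $N$ | $T^{7/6}$ | $T^{4/3}$ | $T^{7/6}$ |
| Item-level, pure, large $N$ | $T^{5/4}$ | $T^{3/2}$ | $T^{5/4}$ |

*Table 1: Additive error for $\mathsf{Triangles}$, for constant $\varepsilon$ and up to polylogarithmic factors. A list stands for its minimum. The first three rows concern approximate privacy with small inverse-polynomial $\delta$.*

Our first mechanism adapts to the maximum degree of its input.

**Theorem 1.4 (Upper bound for triangles).** Let $\varepsilon\in(0,1]$, $\delta\in(0,1/2]$, and let $T$ be sufficiently large. There is an $(\varepsilon,\delta)$-event-level-DP mechanism for $\mathsf{Triangles}$ that is $\tilde O(\Psi(T,N,D_x))$-accurate on every stream $x$.

This error is optimal throughout the range of all three parameters.

**Theorem 1.5 (Lower bound for triangles).** Let $T\ge7$ and $2\le D\le\min(T,N-1)$. If a $(1,1/3)$-event-level-DP mechanism for $\mathsf{Triangles}$ is $\alpha$-accurate on all streams with $D_x\le D$, then $\alpha=\Omega(\Psi(T,N,D))$.

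Thus both earlier bounds are polynomially loose whenever $T=N^c$ with $1<c<4$. At $T=N^3$, for example, they were $N^{5/3}$ and $N^2$, and the answer is $N^{7/4}$. For constant degree, the error drops from $T^{1/3}$ to $T^{1/4}$.

The exponent $3/8$ appears for every connected pattern other than a star.

**Theorem 1.6 (All connected patterns).** Fix a connected graph $H$ with $r\ge3$ vertices. Let $T\ge N$, with $N$ sufficiently large, and put
$$\Psi_H=\begin{cases}N^{r-2}\min\big((T/N)^{1/4},\ N^{1/2}\big)&\text{if $H$ is a star,}\\ N^{r-2}\min\big((T/N)^{3/8},\ T^{1/4},\ N\big)&\text{otherwise.}\end{cases}$$

1. For all $\varepsilon\in(0,1]$ and $\delta\in(0,1/2]$, some $(\varepsilon,\delta)$-event-level-DP mechanism for $\mathsf{Count}_H$ is $\tilde O(\Psi_H)$-accurate on all streams.
2. Suppose $H$ is a star or $T\ge N^2$. If a $(1,1/3)$-event-level-DP mechanism for $\mathsf{Count}_H$ is $\alpha$-accurate on all streams, then $\alpha=\Omega(\Psi_H)$.

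The remaining nontrivial connected pattern, a single edge, admits polylogarithmic error [FHO21]. Our last result matches the item-level lower bounds of [RS25] for all $T$ and $N$, up to polylogarithmic factors.

**Theorem 1.7 (Item-level upper bounds).** Let $\varepsilon\in(0,1]$. There is an $(\varepsilon,\delta)$-item-level-DP mechanism for $\mathsf{Triangles}$ that is $\alpha$-accurate on all streams, where

1. $\alpha=\tilde O(\min(T^{7/6},T^{1/3}N,N^3))$ if $\delta\in(0,1/2]$;
2. $\alpha=\tilde O(\min(T^{5/4},T^{1/2}N,N^3))$ if $\delta=0$.

**Variants of the model.** Our mechanisms are online and run in polynomial time for each fixed $H$. The lower bounds hold even for offline mechanisms, which see the whole stream before answering. They also hold if neighbors may differ in only a single entry.

### 1.2 Our techniques

**Upper bound techniques: tracking derivatives in the binary tree.** Our starting point is the level-by-level analysis of the binary-tree mechanism in [JKRSS23]: a sequence that flips $w$ times affects at most $w$ nodes on each level, so Gaussian noise of scale about $\sqrt w$ hides it. In [RS25], a tree of this kind stores the changes in the triangle count. But the number of triangles through a protected edge can change at every step, and the resulting error is $\sqrt{TD}$.

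We apply the analysis to the adjacency matrix instead, since the difference between the matrices of two event-neighbors flips at most twice. Consequently, each node can afford any low-sensitivity release that reads the stream only through that node's increment $\Delta$. The release may also use everything released earlier. This lets us multiply: from $\Delta$ and a noisy $A$ we update a noisy $A^2$, and from $\Delta$ and a noisy $A^2$ we update the triangle count.

These updates are too noisy at nodes that span long intervals. Such nodes are few, so there we recompute from scratch. To see the exponent $3/8$, write $T=h^4D$. Recomputing the count every $hD$ steps gives error $h^{3/2}D$. Recomputing $A^2$ every $h^2D$ steps gives noise $h\sqrt D$ per entry. Summed over the at most $hD$ edges changed since the last count, this noise again contributes $h^{3/2}D=T^{3/8}D^{5/8}$.

Two further ideas are needed. When $D\ll N$, the rows of a noisy adjacency matrix are too long. We keep the columns of heavy vertices and compress the others with a random sketch. For general patterns, we add correlated noise to the adjacency matrix. The noise is small in the directions given by tensor powers of the rows of a recent noisy snapshot, and we show that the gradient of the count lies mostly in these directions.

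**Lower bound techniques.** The event-level lower bound of [JKRSS23] inserts a secret dataset and then repeatedly inserts a query, reads the answer, and deletes the query. In [RS25], the secret is a square matrix and the queries are submatrix sums. We make the matrix unbalanced and nest the embedding. A set of columns is expensive to insert, so it stays in place while we run through many cheap sets of rows. With $h$ rows and $h^2$ columns, we ask $\Theta(h^3)$ queries at an amortized cost of $O(hD)$ updates each, and these queries determine the secret.

### 1.3 Related work

Fichtenberger et al. [FHO21] studied continual release of graph statistics, mainly without deletions. Polynomial lower bounds for fully dynamic graphs appear in [RS25] and [ELMZ24]. They build on the sequential embedding technique of Jain et al. [JRSS23], who also analyzed periodic recomputation. Andersson et al. [AJS26] give bounds for triangles that depend on a "triangle contribution" parameter, with privacy only for streams that respect it. Aamand et al. [ACS26] ask whether the additive error for triangles can be reduced by allowing multiplicative error. Theorem 1.4 reduces it without any.

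The term $N^{r-1}$ in Theorem 1.6 has static counterparts. For triangles it is the error of randomized response, which is optimal in the noninteractive local model [IMC21, ELRS23]. The submatrix queries above originate in [ELRS23]. Chen et al. [CBP26] obtain related bounds for range subgraph counting. Combining a noisy graph with true edges in a later round is familiar from the local model [IMC21, CP26].

Several other ingredients are borrowed. Maintaining a hierarchy of derivatives is the principle of higher-order view maintenance [K+14], and trees of increments are used for variance reduction in private optimization [AFKT21]. Our sketch is Hutchinson's trace estimator [Hut89], with a heavy part treated separately as in [MMMW21]. Our correlated noise comes from least squares, as in the matrix mechanism [LHRMM10]. Our degree truncation follows the approach of [BBDS13, KNRS13]. The selection of the degree bound follows [JKRSS23, RS25]. Our reconstruction attack is the Hadamard version [DY08] of the attack of Dinur and Nissim [DN03].

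### 1.4 Broader impact, limitations, and open questions

Our results concern worst-case limits, and we have not optimized the hidden factors.

**Tight bounds:** We do not determine the dependence on $\varepsilon$, or the error under pure event-level privacy. For patterns other than triangles and stars, the cases $T<N^2$ and $D\ll N$ remain open. We also do not know how much more a multiplicative error would help.

**Adaptive inputs:** We assume that the stream is fixed in advance. Our accuracy proofs use its independence from the noise.

## 2 Additional background on differential privacy

We analyze our mechanisms with zero-concentrated differential privacy.

**Definition 2.1 (zCDP [BS16]).** Two distributions are *$\rho$-close* if, for every $\xi>1$, their Rényi divergences of order $\xi$ in both directions are at most $\xi\rho$. A mechanism is *$\rho$-zCDP* if its output distributions on any two neighbors are $\rho$-close.

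**Lemma 2.2 (Gaussian mechanism and composition [BS16]).** Suppose a mechanism makes a finite sequence of releases $h_i(x)+s_iZ_i$. Here the $Z_i$ are independent standard Gaussian vectors, and $h_i$ and $s_i$ may depend on earlier releases and on public randomness. Fix inputs $x,x'$. If $\|h_i(x)-h_i(x')\|_2^2\le2\rho_is_i^2$ for every $i$ and every history, then the two transcripts are $(\sum_i\rho_i)$-close. The same holds for any post-processing of them.

We call $\rho_i$ the *cost* of release $i$. The costs may depend on the pair $x,x'$.

**Lemma 2.3 (Conversion [BS16]).** A $\rho$-zCDP mechanism is $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-DP for every $\delta\in(0,1)$.

**Notation.** For a matrix $M$, we write $\|M\|$ for the operator norm, $\|M\|_F$ for the Frobenius norm, and $\|M\|_{\rm row}$ for the largest Euclidean norm of a row. Let $\langle M,M'\rangle=\operatorname{tr}(M^\top M')$. The number of nonzero entries in row $v$ is $d_v(M)$. The adjacency matrix of a single edge $e$ is $E_e$, and $\|M\|_{\rm edge}=\max_e|\langle E_e,M\rangle|$.

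## 3 Event-level private mechanisms for $\mathsf{Count}_H$

We prove the following statement, in which $\tilde O$ hides factors polynomial in $\log(TN)$ and $1/\rho$. Theorem 1.4 and Item 1 of Theorem 1.6 follow from it by Lemma 2.3 with $\rho=\varepsilon^2/(16\ln(1/\delta))$.

**Theorem 3.1.** Let $\rho\in(0,1]$ and let $T$ be sufficiently large. There are $\rho$-event-level-zCDP mechanisms

1. for $\mathsf{Triangles}$, with accuracy $\tilde O(\Psi(T,N,D_x))$ on every stream $x$;
2. for $\mathsf{Count}_H$, with accuracy $\tilde O(\Psi_H)$, if $H$ is connected, $r\ge3$ and $T\ge N$.

Throughout this section, $r$ is the number of vertices of the pattern, and
$$\lambda=20\ln(2TN),\qquad\sigma=2r^2\sqrt{\lambda/\rho}.$$
In the algorithms, the letters $z$ and $Z$, with any decorations, denote fresh arrays of independent standard Gaussians.

The phrase *with high probability* (w.h.p.) refers to the tail bounds of Appendix A, each of which fails with probability at most $2e^{-\lambda}$. Each analysis invokes them $O((TN)^4)$ times in total. For large $T$, all invocations therefore succeed together with probability at least $0.99$.

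### 3.1 From slopes to counts

**Definition 3.2 (Nodes and increments).** For $t\in[T]$, let $\operatorname{len}(t)$ be the largest power of $2$ dividing $t$, and let $t^-=t-\operatorname{len}(t)$. *Node* $t$ is the interval $(t^-,t]$, and its *increment* is $\Delta_t=A_t-A_{t^-}$. The *path* $\mathcal P(t)$ consists of the positive terms of the sequence $t,t^-,(t^-)^-,\dots$.

Thus $A_t=\sum_{s\in\mathcal P(t)}\Delta_s$ and $|\mathcal P(t)|\le\lambda$. For every $b>0$, at most $T/b$ nodes have length at least $b$. The next lemma is the argument of [JKRSS23] for a sequence with two flips.

**Lemma 3.3.** For event-neighbors $x,x'$, there is an edge $e$ such that $\Delta_t-\Delta'_t=\pm E_e$ for at most $2\lambda$ nodes $t$, and $\Delta_t=\Delta'_t$ for all other nodes.

*Proof.* Up to a global sign, $A_t-A'_t$ equals $E_e$ on an interval of times and $0$ outside it. The increments can differ only at a node containing one of the at most two steps where this difference flips. Nodes of the same length are disjoint, and there are at most $\lambda$ lengths. ∎

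For a matrix $\Phi$ with $N$ rows, let $\mathsf{Tree}(\Phi)$ be the binary-tree mechanism that releases $\Delta_s\Phi+\sigma Z_s$ at every node $s$. Its output at time $t$ is the sum of these releases over $\mathcal P(t)$. This is $A_t\Phi$ plus i.i.d. Gaussian entries of variance at most $\sigma^2\lambda$. Since $\|E_e\Phi\|_F^2\le2\|\Phi\|_{\rm row}^2$, Lemma 3.3 shows that
$$\mathsf{Tree}(\Phi)\text{ has total cost at most }2\lambda\|\Phi\|_{\rm row}^2/\sigma^2.\tag{1}$$

All our event-level mechanisms share one outer loop. It receives matrices $Q_t$, called *slopes*, such that $\langle\Delta_t,Q_t\rangle$ approximates the change of the count across node $t$. A graph function has *sensitivity* $\Gamma$ if adding an edge changes it by at most $\Gamma$.

> **Algorithm 1: Counts from slopes**
>
> **Input:** stream $x$, function $g$ of sensitivity $\Gamma$, threshold $b$, and slopes $Q_t$ computed from earlier releases.
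>
> Set $F_0=0$. At each time $t$, output
> $$F_t=\begin{cases}g(A_t)+\sigma\Gamma\sqrt{T/b}\;z_t&\text{if }\operatorname{len}(t)\ge b,\\ F_{t^-}+\langle\Delta_t,Q_t\rangle+\sigma\|Q_t\|_{\rm edge}\,z_t&\text{otherwise.}\end{cases}$$

**Lemma 3.4.** The releases of Algorithm 1 have total cost at most $2\lambda/\sigma^2$. Suppose that, w.h.p., every $t$ with $\operatorname{len}(t)<b$ satisfies
$$\big|\langle\Delta_t,Q_t\rangle-(g(A_t)-g(A_{t^-}))\big|\le\eta\quad\text{and}\quad\|Q_t\|_{\rm edge}\le\eta.\tag{2}$$
Then w.h.p. $|F_t-g(A_t)|=\tilde O(\eta+\Gamma\sqrt{T/b})$ for all $t$.

*Proof.* There are at most $T/b$ releases of the first kind, each of cost $b/(2\sigma^2T)$. By Lemma 3.3, at most $2\lambda$ releases of the second kind have nonzero cost, and each costs at most $1/(2\sigma^2)$.

For accuracy, unroll the recursion until it reaches $0$ or a node of length at least $b$. That node contributes error at most $\sqrt{2\lambda}\,\sigma\Gamma\sqrt{T/b}$. Each of the at most $\lambda$ other nodes contributes at most $\eta+\sqrt{2\lambda}\,\sigma\eta$. ∎

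We now fix the thresholds. For integers $1\le D\le\min(T,N)$ and $k\in[D,D^2]$, define
$$B=\frac{TD}{k},\qquad b=\begin{cases}D\sqrt{T/k}&\text{if }T\le kN^2,\\T&\text{otherwise,}\end{cases}\qquad\psi=\sqrt D\,\min\big((kT)^{1/4},\sqrt{kN}\big).\tag{3}$$
Our usual choice of $k$ is $k^*=\lceil\min(\sqrt{TD},D^2)\rceil$. It satisfies $k^*\ge\sqrt{TD}$ or $k^*=D^2$.

**Lemma 3.5 (Parameters).**

1. Each of $D$, $D\sqrt{T/b}$ and $\sqrt{k\min(b,ND)}$ is at most $\psi$.
2. If $k=k^*$, then $\psi\le2\Psi(T,N,D)$.
3. If $k=k^*$, $D_x\le D$ and $|s-t|\le\max(b,B)$, then $\|A_s-A_t\|\le2\sqrt k$. If moreover $D=N$, then $\|A_s-A_t\|_F\le2\sqrt k$.

*Proof.* We have $D\le\psi$ because $k,T,N\ge D$. If $T\le kN^2$, then $D\sqrt{T/b}=\sqrt{kb}=\psi$. Otherwise $b=T$ and $\sqrt{kND}=\psi$. This proves Item 1. Item 2 follows by substituting $k\le2\sqrt{TD}$ and $k\le D^2$.

For Item 3, first suppose $k\ge\sqrt{TD}$. Then $B\le k$. Also $T\le k^2/D\le kN^2$, so $b^2=D^2T/k\le Dk\le k^2$. Hence $\|A_s-A_t\|_F^2\le2|s-t|\le2k$. Otherwise $k=D^2$, and we use $\|A_s-A_t\|\le2D$ and $\|A_s-A_t\|_F\le N$. ∎

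### 3.2 Enforcing a given degree bound $D$

**Theorem 3.6 (Mechanism for a given degree bound).** For every integer $1\le D\le\min(T,N)$, there is a mechanism for $\mathsf{Triangles}$ that is $\rho$-event-level-zCDP on all streams and, w.h.p., has error $\tilde O(\Psi(T,N,D))$ on streams with $D_x\le D$.

To keep privacy when the degree bound fails, we scale down the edges at high-degree vertices. Define
$$\bar A[u,v]=A[u,v]\cdot\frac{D}{\max(D,d_u(A),d_v(A))},\qquad\tau_D(A)=\tfrac16\operatorname{tr}\bar A^3.$$
If all degrees are at most $D$, then $\bar A=A$ and $\tau_D(A)$ is the number of triangles.

**Lemma 3.7.** Adding an edge changes $\bar A^2$ by at most $12\sqrt D$ in Frobenius norm, and changes $\tau_D(A)$ by at most $3D$.

*Proof.* Let $P$ and $P'$ be the scaled matrices after and before the addition, and let $X=P-P'$. The new edge has weight at most $1$. Consider an endpoint whose old degree is $d$. If $d<D$, the weights of its old edges do not change. Otherwise each changes by at most $D/d-D/(d+1)$, for a total of at most $1$. So the absolute values of the entries of $X$ sum to at most $6$.

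The rows of $P$ and $P'$ have entries in $[0,1]$ and sums at most $D$, hence norms at most $\sqrt D$. The first claim now follows from $P^2-P'^2=XP+P'X$. The second follows from $\operatorname{tr}P^3-\operatorname{tr}P'^3=\langle X,P^2+PP'+P'^2\rangle$, since the last matrix has entries at most $3D$. ∎

Algorithm 2 computes the slopes. It maintains a compressed estimate $U_t$ of $A_t$ and an estimate $C_t$ of $A_t^2$.

> **Algorithm 2: Slopes for $\mathsf{Triangles}$**
>
> **Input:** stream $x$ and degree bound $D$. Use (3) with $k=k^*$, and let $\gamma=\sigma\sqrt{2\lambda}$.
>
> Sample a public matrix $S\in\{\pm1/\sqrt k\}^{N\times k}$ uniformly. Set $R=[\,I\mid S\,]$, $U_0=0$ and $C_0=0$. At each time $t$:
>
> 1. Release $d_v(\Delta_t)+\sigma z_{t,v}$ for all $v$. Call $v$ *heavy at $t$* if this value exceeds $2k/D+\gamma$. Let $\Pi_t$ be the diagonal $0/1$ matrix that marks these vertices.
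> 2. Release $\Delta_t+\sigma Z_t^{(1)}$ and $\Delta_t(I-\Pi_t)S+\sigma Z_t^{(2)}$. Set
> $$U_t=U_{t^-}+\big[\,(\Delta_t+\sigma Z^{(1)}_t)\Pi_t\ \big|\ \Delta_t(I-\Pi_t)S+\sigma Z^{(2)}_t\,\big].$$
> 3. Release $\Delta_tU_t+\sigma\|U_t\|_{\rm row}Z^{(3)}_t$ and $\Delta_tU_{t^-}+\sigma\|U_{t^-}\|_{\rm row}Z^{(4)}_t$. Multiply them on the right by $R^\top$ to obtain $P_t$ and $P'_t$, respectively.
> 4. If $\operatorname{len}(t)\ge B$, release $C_t=\bar A_t^2+\sigma\sqrt k\,Z^{(5)}_t$. Otherwise set $C_t=C_{t^-}+P_t+P'_t$.
> 5. Output $Q_t=\frac12C_{t^-}+\frac16P_t+\frac13P'_t$.

*Proof of Theorem 3.6.* The mechanism runs Algorithm 1 with $g=\tau_D$, $\Gamma=3D$, and these slopes.

We begin with privacy. Given the history, the five releases in Steps 1–3 depend on the stream only through $\Delta_t$. Suppose $\Delta_t$ changes by $\pm E_e$. In Step 1, two coordinates change by at most $1$. In Steps 2 and 3, we use $\|E_e\Phi\|_F^2\le2\|\Phi\|^2_{\rm row}$ and the fact that $S$ has unit rows. Each of the five releases thus costs at most $1/\sigma^2$, and by Lemma 3.3 their total cost is at most $10\lambda/\sigma^2$.

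Step 4 makes at most $T/B=k/D$ releases. By Lemma 3.7, each costs at most $72D/(\sigma^2k)$. Including Algorithm 1, the cost is at most $(12\lambda+72)/\sigma^2\le\rho$.

For accuracy, assume $D_x\le D$. Then $d_v(\Delta_t)\le2D$ for all $v$ and $t$.

**Claim 3.8.** W.h.p., for every $t$, at most $k$ vertices are heavy at $t$, and $\|\Delta_t(I-\Pi_t)\|=\tilde O(\sqrt k)$.

*Proof.* W.h.p. all noise in Step 1 is at most $\gamma$ in absolute value. A heavy vertex then has $d_v(\Delta_t)>2k/D$. If $k=D^2$, there is no such vertex. If $k\ge\sqrt{TD}$, there are at most $2T/(2k/D)\le k$.

The matrix $\Delta_t(I-\Pi_t)$ has absolute row sums at most $2D$ and absolute column sums at most $2k/D+2\gamma$. Its squared norm is at most the product of these bounds, which is $4k+4\gamma D=\tilde O(k)$. ∎

Fix such an outcome of Step 1. It is independent of $S$ and of all other noise. Say that a random matrix $X$ is a *$\kappa$-estimate* of $X^*$ if, for every fixed matrix $M$, w.h.p.
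$$|\langle M,X-X^*\rangle|\le\kappa\|M\|_F.$$

**Claim 3.9.** The matrix $U_tR^\top$ is an $\tilde O(1)$-estimate of $A_t$. Moreover, w.h.p. $\|U_t\|_{\rm row}=\tilde O(\sqrt k)$.

*Proof.* Let $K=\sum_{s\in\mathcal P(t)}\Delta_s(I-\Pi_s)$. By Claim 3.8, $\|K\|=\tilde O(\sqrt k)$. Unrolling Step 2 gives
$$\langle M,U_tR^\top-A_t\rangle=\langle K^\top M,SS^\top-I\rangle+\sigma\sum_{s\in\mathcal P(t)}\big(\langle M\Pi_s,Z^{(1)}_s\rangle+\langle MS,Z^{(2)}_s\rangle\big).$$
By Lemma A.2, the first term is $\tilde O(\|K\|\|M\|_F/\sqrt k)=\tilde O(\|M\|_F)$, and $\|MS\|_F=\tilde O(\|M\|_F)$. Given $S$, the remaining sum is therefore a centered Gaussian with standard deviation $\tilde O(\|M\|_F)$.

For the second statement, consider one of the at most $\lambda$ summands of $U_t$. Each row of $\Delta_s$ has norm at most $\sqrt{2D}\le\sqrt{2k}$. By Lemma A.2, the noiseless part of each row of the summand has norm $\tilde O(\sqrt k)$. By Claim 3.8, the noise in that row has at most $2k$ nonzero entries, each w.h.p. at most $\gamma$ in absolute value. ∎

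**Claim 3.10.** If $\operatorname{len}(t)\le\max(b,B)$, then $P_t$ and $P'_t$ are $\tilde O(\sqrt k)$-estimates of $\Delta_tA_t$ and $\Delta_tA_{t^-}$. For every $t$, the matrix $C_t$ is an $\tilde O(\sqrt k)$-estimate of $A_t^2$ with respect to symmetric matrices $M$.

*Proof.* We have
$$\langle M,P_t-\Delta_tA_t\rangle=\langle\Delta_tM,\,U_tR^\top-A_t\rangle+\sigma\|U_t\|_{\rm row}\langle MR,Z^{(3)}_t\rangle.$$
Lemma 3.5 gives $\|\Delta_tM\|_F\le2\sqrt k\|M\|_F$, and Lemma A.2 gives $\|MR\|_F=\tilde O(\|M\|_F)$. By Claim 3.9, both terms are w.h.p. $\tilde O(\sqrt k\|M\|_F)$. The proof for $P'_t$ is the same.

The matrices $\Delta_s(A_s+A_{s^-})$ and $A_s^2-A_{s^-}^2$ differ by $A_sA_{s^-}-A_{s^-}A_s$. This difference is antisymmetric, so it is orthogonal to every symmetric $M$. Now unroll Step 4 until it reaches $0$ or a node of length at least $B$. The Gaussian noise at that node contributes $\tilde O(\sqrt k\|M\|_F)$ to $\langle M,C_t-A_t^2\rangle$. By the first statement, so does each of the at most $\lambda$ other nodes. ∎

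It remains to verify (2). Let $\operatorname{len}(t)<b$, and put
$$Q_t^*=\tfrac12A_{t^-}^2+\tfrac16\Delta_tA_t+\tfrac13\Delta_tA_{t^-}.$$
Substituting $A_t=A_{t^-}+\Delta_t$ gives
$$\langle\Delta_t,Q^*_t\rangle=\tfrac12\operatorname{tr}(A_{t^-}^2\Delta_t)+\tfrac12\operatorname{tr}(A_{t^-}\Delta_t^2)+\tfrac16\operatorname{tr}\Delta_t^3=\tfrac16\big(\operatorname{tr}A_t^3-\operatorname{tr}A_{t^-}^3\big).$$
Apply Claim 3.10 with $M=\Delta_t$. Since $\|\Delta_t\|_F^2\le2\min(b,ND)$, the first quantity in (2) is $\tilde O(\sqrt{k\min(b,ND)})$.

Next apply the claim with each $M=E_e$. The entries of $Q_t^*$ are at most $D$ in absolute value and $\sqrt k\le D$, so $\|Q_t\|_{\rm edge}=\tilde O(D)$. By Lemmas 3.4 and 3.5, the error is $\tilde O(\psi)=\tilde O(\Psi(T,N,D))$. ∎

### 3.3 Adaptively estimating a good degree bound $D$

*Proof of Item 1 of Theorem 3.1.* For $0\le i\le\lceil\log_2N\rceil$, run a copy of the mechanism of Theorem 3.6 with degree bound $D_i=\min(2^i,T,N)$ and privacy parameter $\rho/(2\lambda)$. Also run $\mathsf{Tree}(\mathbf 1)$, where $\mathbf 1$ is the all-ones column, to estimate all degrees. By (1), the total cost is at most $\rho$.

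W.h.p. every degree estimate has error at most $\gamma_0=\sqrt2\,\sigma\lambda$. Let $\hat D_t$ be $\gamma_0$ plus the largest degree estimate up to time $t$. At time $t$, output the answer of the first copy $i$ with $D_i\ge\min(\hat D_t,T,N)$.

Each copy is online, so Theorem 3.6 applies to it on the longest prefix that respects its degree bound. The prefix up to time $t$ respects the bound of the selected copy. That copy also satisfies $D_i\le2(D_x+2\gamma_0)=\tilde O(D_x)$. Finally, $\Psi$ is increasing in $D$, and $\Psi(T,N,cD)\le c^{3/2}\Psi(T,N,D)$ for $c\ge1$. ∎

### 3.4 Slopes for an arbitrary pattern

Let $H$ have vertex set $[r]$ and $\ell$ edges. Use (3) with $D=N$, taking $k=N$ if $H$ is a star and $k=k^*$ otherwise. In both cases, $N^{r-3}\psi\le2\Psi_H$.

Call each pair $\{u,v\}\subseteq[r]$ a *slot*. A *filling* puts an $N\times N$ matrix $X_{uv}$ in each slot and specifies which endpoint, say $u$, indexes its rows. The *value* of the filling is
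$$\sum_{\phi:[r]\to[N]}\ \prod_{\{u,v\}}X_{uv}[\phi(u),\phi(v)].$$
Slots that are not edges of $H$ always hold $\mathbf 1\mathbf 1^\top-I$. If all edge slots hold $A$, only injective maps contribute, and the value is $g(A):=|\mathrm{Aut}(H)|\cdot\#_H(A)$. It suffices to estimate $g$, which has sensitivity $\Gamma=2\ell N^{r-2}$.

Order the edges of $H$. Let $\Lambda_e$ be the value of the filling with $\Delta_t$ in slot $e$, with $A_t$ in the earlier edge slots, and with $A_{t^-}$ in the later ones. Telescoping gives
$$g(A_t)-g(A_{t^-})=\sum_{e\in E(H)}\Lambda_e.\tag{4}$$
Algorithm 3 replaces the adjacency matrices in (4) by noisy ones.

> **Algorithm 3: Slopes for $\mathsf{Count}_H$**
>
> **Input:** stream $x$. Let $\mu=4\sigma\lambda$ and $n=\lceil k/N\rceil$. Split $[T]$ into at most $n$ *epochs* of at most $\lceil T/n\rceil$ consecutive steps.
>
> 1. Run a *reference* copy of $\mathsf{Tree}(I)$, and one more copy for each edge $f$ of $H$.
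> 2. At the first step of each epoch, let $G$ be the output of the reference copy, with entries clipped to $[-\mu,\mu]$. Let $\Phi$ be the matrix whose row $y$ is the concatenation of the tensor powers $(G[y,\cdot]/(\mu\sqrt N))^{\otimes j}$ for $j=0,\dots,r-2$. For each edge $f$ of $H$, start a fresh copy of $\mathsf{Tree}(\Phi/\sqrt n)$ and feed it the stream from the beginning. Set $J=[\,I\mid\Phi/\sqrt n\,]$.
> 3. At each time $t$ with $\operatorname{len}(t)<b$:
>    - For $s\in\{t,t^-\}$, let $O^f_s$ consist of the time-$s$ outputs of the two current trees of $f$, side by side, with $O_0^f=0$. Set $\hat A^f_s=O^f_sJ^\top(JJ^\top)^{-1}$.
>    - Obtain $\hat\Lambda_e$ from $\Lambda_e$ by replacing the matrix $A_s$ in each edge slot $f\ne e$ with $\hat A^f_s$. If $e$ and $f$ share a vertex, that vertex indexes the rows.
>    - The sum $\sum_e\hat\Lambda_e$ is a linear form $\langle\Delta_t,Q_t\rangle$ whose coefficients depend only on the matrices $\hat A^f_s$. Output $Q_t$.

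Fix a time $t$ with $\operatorname{len}(t)<b$, and let $G$ and $J$ be the matrices of its epoch. Call a matrix $X$ *regular* if its entries lie in $[-\mu,\mu]$ and, unless $H$ is a star, both $\|X-G\|$ and $\|X^\top-G\|$ are at most $4\mu\sqrt k$. The next lemma explains the choice of $\Phi$.

**Lemma 3.11.** Let $e\ne f$ be edges of $H$. Put $\Delta_t$ in slot $e$ and regular matrices in the edge slots other than $e$ and $f$. Write the value as $\langle M,X\rangle$, where $X$ is the matrix in slot $f$, oriented as in Algorithm 3. Then $M=LJ^\top$ for some matrix $L$ with
$$\|L\|_F=\tilde O\big(N^{r-3}\sqrt k\,\|\Delta_t\|_F\big).$$

*Proof.* We consider two cases.

**(Case 1) The edges $e$ and $f$ are disjoint.** Then $H$ is not a star, so $\|\Delta_t\|_F\le2\sqrt k$ by Lemma 3.5. The matrix $\Delta_t$ has $\|\Delta_t\|_F^2$ nonzero entries. Hence each entry of $M$ is at most $\mu^\ell N^{r-4}\|\Delta_t\|_F^2$ in absolute value, and $\|M\|_F\le2\mu^\ell N^{r-3}\sqrt k\|\Delta_t\|_F$. Take $L=[\,M\mid0\,]$.

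**(Case 2) The edges share a vertex $u$.** Write $f=\{u,v\}$. For $\phi:[r]\setminus\{v\}\to[N]$, let $\pi(\phi)$ be the product over the slots that avoid $v$. Slot $e$ is among them, so
$$\|\pi\|_2\le\mu^\ell N^{(r-3)/2}\|\Delta_t\|_F.\tag{5}$$
For $w\notin\{u,v\}$, let $X_w$ be the matrix in slot $\{v,w\}$, transposed if necessary so that $v$ indexes its rows. Then
$$M[c,y]=\sum_{\phi:\,\phi(u)=c}\pi(\phi)\prod_{w\notin\{u,v\}}X_w[y,\phi(w)].$$
Let $X_w^0$ be $G$ if $\{v,w\}$ is an edge of $H$, and $\mathbf 1\mathbf 1^\top$ otherwise. Put $Y_w=X_w-X_w^0$. For a non-edge, $Y_w=-I$. In a star only non-edges occur, because $v$ is a leaf. Regularity therefore gives $\|Y_w\|\le4\mu\sqrt k$ in all cases.

Replace the factors $X_w$ by $X_w^0$ one at a time. This gives $M=M^0+\sum_wM^w$, where $M^0$ uses only the matrices $X^0_w$. The term $M^w$ uses $Y_w$ as its factor for $w$, and its other factors have entries in $[-\mu,\mu]$.

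To bound $M^w$, fix the images of the $r-3$ vertices other than $u,v,w$. Then $\pi$ becomes a matrix $W$ indexed by $(\phi(u),\phi(w))$. The contribution to $M^w$ is $WY_w^\top$ times a diagonal matrix with entries at most $\mu^\ell$ in absolute value. Summing over the $N^{r-3}$ choices, Cauchy–Schwarz and (5) give
$$\|M^w\|_F\le\mu^\ell\,\|Y_w\|\,N^{(r-3)/2}\|\pi\|_2=\tilde O\big(N^{r-3}\sqrt k\|\Delta_t\|_F\big).$$

For $M^0$, let $w_1,\dots,w_j$ be the neighbors of $v$ other than $u$. For $p\in[N]^j$, let $\omega[c,p]$ be the sum of $\pi(\phi)$ over the $N^{r-2-j}$ maps with $\phi(u)=c$ and $\phi(w_i)=p_i$ for all $i$. Then
$$M^0[c,y]=\big\langle\omega[c,\cdot],\,G[y,\cdot]^{\otimes j}\big\rangle\quad\text{and}\quad\|\omega\|_F\le N^{(r-2-j)/2}\|\pi\|_2.$$
So $M^0=\Omega\Phi^\top$, where $\Omega$ equals $(\mu\sqrt N)^j\omega$ on the block of $j$-th tensor powers and is zero elsewhere. By (5), $\|\Omega\|_F=\tilde O(N^{r-5/2}\|\Delta_t\|_F)$. Since $n\le2k/N$, the matrix $L=[\,\sum_wM^w\mid\sqrt n\,\Omega\,]$ has the required norm. ∎

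*Proof of Item 2 of Theorem 3.1.* Run Algorithm 1 with the slopes of Algorithm 3. Clipping ensures that $\|\Phi\|_{\rm row}^2\le r$ for every history. By (1) and Lemma 3.4, the total cost is at most $2\lambda(\ell+2+\ell r)/\sigma^2\le\rho$.

For accuracy, condition on the noise of the reference copy. By Lemma A.1, w.h.p. nothing is clipped and $\|G-A_{t_0}\|\le\mu\sqrt N$ in every epoch, where $t_0$ is the first step of the epoch. The matrices $J$ are now fixed, and the noise belonging to different edges $f$ is independent.

Fix $t$ with $\operatorname{len}(t)<b$, and let $s\in\{t,t^-\}$. We have $O^f_s=A_sJ+\sigma_sZ$ for a standard Gaussian matrix $Z$ and some $\sigma_s\le\sigma\sqrt\lambda$. Thus
$$\hat A^f_s-A_s=\sigma_sZJ^\top(JJ^\top)^{-1}.$$
This has the same distribution as $\sigma_sZ'(JJ^\top)^{-1/2}$ for an $N\times N$ standard Gaussian matrix $Z'$. Since $JJ^\top\succeq I$, w.h.p. it has norm at most $\mu\sqrt N$ and entries at most $\mu-1$ in absolute value.

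Next, $|s-t_0|\le\max(b,B)$, because $0\le t-t_0<T/n\le B$ and $t-t^-<b$. By Lemma 3.5 and the triangle inequality, $A_s$ and all $\hat A^f_s$ are regular.

Pass from $\Lambda_e$ to $\hat\Lambda_e$ one slot at a time. When slot $f$ is replaced, the matrix $M=LJ^\top$ of Lemma 3.11 is independent of the noise of $f$. The value changes by
$$\langle M,\hat A^f_s-A_s\rangle=\sigma_s\big\langle LJ^\top(JJ^\top)^{-1}J,\ Z\big\rangle.$$
The matrix $J^\top(JJ^\top)^{-1}J$ is an orthogonal projection. So, given $M$, the change is a centered Gaussian with standard deviation at most $\sigma_s\|L\|_F$.

There are fewer than $\ell^2$ replacements in total. By (4) and Lemma 3.11, the first quantity in (2) is w.h.p. $\tilde O(N^{r-3}\sqrt{k\min(b,N^2)})$. Regularity also gives $\|Q_t\|_{\rm edge}\le2\ell\mu^\ell N^{r-2}$. By Lemmas 3.4 and 3.5, the error is $\tilde O(N^{r-3}\psi)=\tilde O(\Psi_H)$. ∎

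## 4 Event-level privacy lower bounds

We now prove Theorem 1.5 and Item 2 of Theorem 1.6. Streams shorter than $T$ are padded with no-ops, and unused vertices stay isolated.

### 4.1 Reduction from $\mathsf{Rectangles}$

Let $a$ be a power of $2$, and let $\mathsf{Had}_a$ be an $a\times a$ Hadamard matrix. Each of its rows splits $[a]$ into the positions of its $+1$ entries and those of its $-1$ entries. Let $\mathcal R_a$ be the list of these $2a$ sets. Their sizes sum to $a^2$.

**Definition 4.1.** Let $a$ and $q$ be powers of $2$. In $\mathsf{Rectangles}_{a,q}$, the dataset is $y\in\{0,1\}^{a\times q}$, and neighbors differ in one bit. An algorithm is *$\beta$-accurate* if, on every dataset, with probability at least $0.99$, it estimates all the sums
$$y(X,Y)=\sum_{i\in X,\,j\in Y}y[i,j],\qquad X\in\mathcal R_a,\ Y\in\mathcal R_q,$$
to within $\beta$.

Let $a$ and $m$ be powers of $2$, and let $q=\min(a^2,m)$. Our graph has $a$ row vertices, divided into $c=\max(1,a/m)$ groups of size $\min(a,m)$. Each group has its own copies of the $q$ columns and its own $m$ auxiliary vertices.

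To *switch on* a row, we join it to all auxiliary vertices of its group. To switch on a column, we do the same for each of its $c$ copies. To *switch off* a row or column, we delete these edges.

> **Algorithm 4: Reduction from $\mathsf{Rectangles}$ to $\mathsf{Triangles}$**
>
> **Input:** dataset $y$ and a mechanism $\mathcal M$ for $\mathsf{Triangles}$, which receives all updates below.
>
> 1. For each $(i,j)$: if $y[i,j]=1$, insert the *secret edge* from row $i$ to its group's copy of column $j$. Otherwise send $\bot$.
> 2. For each $Y\in\mathcal R_q$:
>    - Switch on the columns in $Y$.
>    - For each $X\in\mathcal R_a$: switch on the rows in $X$, estimate $y(X,Y)$ by the latest answer of $\mathcal M$ divided by $m$, and switch these rows off.
>    - Switch off the columns in $Y$.

**Lemma 4.2.** Suppose $7a^2qm\le T$, $3\max(a,m)\le N$ and $2m\le D$. If $\mathcal M$ is $(\varepsilon,\delta)$-event-level-DP and $\alpha$-accurate on streams with $D_x\le D$, then Algorithm 4 is $(\varepsilon,\delta)$-DP and $(\alpha/m)$-accurate for $\mathsf{Rectangles}_{a,q}$.

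*Proof.* Changing one bit of $y$ exchanges one insertion with $\bot$. This gives privacy.

The stream uses $a+c(q+m)\le3\max(a,m)$ vertices, and all degrees are at most $2m$. Columns are switched $2q^2$ times, using $cm$ updates each time. Rows are switched $2q\cdot2a^2$ times, using $m$ updates each time. We have $cq\le a^2$: either $c=1$, or $cq\le cm=a$. So the length of the stream is
$$aq+2q^2cm+4a^2qm\le7a^2qm.$$

When $X$ and $Y$ are switched on, a triangle consists of a secret edge in $X\times Y$ and an auxiliary vertex of the same group. There are exactly $m\cdot y(X,Y)$ of these. ∎

### 4.2 From the reduction to the accuracy lower bound

The following lemma is a standard reconstruction argument [DN03, DY08].

**Lemma 4.3.** If a $(1,1/3)$-DP algorithm is $\beta$-accurate for $\mathsf{Rectangles}_{a,q}$, then $\beta\ge\sqrt{aq}/20$.

*Proof.* Each entry of $\mathsf{Had}_a\,y\,\mathsf{Had}_q^\top$ is a signed sum of four of the queried sums. So with probability at least $0.99$ we learn all $aq$ entries to within $4\beta$. This linear map is $\sqrt{aq}$ times an isometry, and inverting it gives $\hat y$ with $\|\hat y-y\|_F\le4\beta$. Rounding $\hat y$ gets at most $64\beta^2$ bits wrong. The expected number of wrong bits is thus at most $0.01aq+64\beta^2$.

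Now let $y$ be uniformly random, and fix all its bits but one. Let $p_0$ and $p_1$ be the probabilities of getting the remaining bit wrong when it is $0$ and $1$, respectively. Privacy gives $1-p_1\le ep_0+1/3$ and $1-p_0\le ep_1+1/3$. Hence $(p_0+p_1)/2\ge\frac{2}{3(1+e)}>0.17$. It follows that $64\beta^2\ge0.16aq$. ∎

We take as many rows as the stream can accommodate.

**Lemma 4.4.** Let $m$ be a power of $2$, and let $T',N'\ge m$. Let $a$ be the largest power of $2$ such that $a\le N'$ and $a^2qm\le T'$, where $q=\min(a^2,m)$. Then
$$\sqrt{aq}\ge\tfrac13\min\big((T'/m)^{3/8},\ (T')^{1/4},\ \sqrt{N'm}\big).$$

*Proof.* The value $1$ satisfies both constraints, so $a$ exists. The value $2a$ violates one of them. If $2a>N'$, then $a\ge m$, so $q=m$ and $aq>N'm/2$. Otherwise $16a^2qm>T'$. If $q=a^2$, this gives $aq=a^3>(T'/m)^{3/4}/8$. If $q=m$, it gives $aq>\sqrt{T'}/4$. ∎

*Proof of Theorem 1.5.* Let $m$ be the largest power of $2$ not exceeding $\max(1,D/7)$. Then $D/14\le m\le\min(D/2,T/7,N/3)$. Choose $a$ by Lemma 4.4 with $T'=T/7$ and $N'=N/3$. Lemmas 4.2 and 4.3 give $\alpha\ge m\sqrt{aq}/20=\Omega(\Psi(T,N,D))$. ∎

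*Proof of Item 2 of Theorem 1.6.* We consider two cases.

**(Case 1) $H$ is not a star.** Since $H$ is connected, it has an edge $\{u,v\}$ whose endpoints both have degree at least $2$. Let $E'$ be the set of its other $\ell-1$ edges. Take powers of two $a\le m$, and let $q=\min(a^2,m)$.

The host graph has one part $V_w$ for each vertex $w$ of $H$. The part $V_u$ consists of the $a$ rows, $V_v$ consists of the $q$ columns, and every other part has $m$ vertices. The *class* of a host edge is the edge of $H$ corresponding to the two parts it joins.

Insert the secret edges as in Algorithm 4. Then make one pass for each $F\subseteq E'$:

1. For each edge $\{w,w'\}\in F$ that avoids $u$ and $v$, join $V_w$ completely to $V_{w'}$.
2. Run the nested loops of Algorithm 4 and record the answers. Switching on a row now joins it to every $V_w$ with $\{u,w\}\in F$. Switching on a column joins it to every $V_w$ with $\{v,w\}\in F$.
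3. Delete the edges inserted at the start of the pass.

Neighboring datasets again give event-neighbors. The stream uses at most $rm$ vertices. Its length is at most $c_H(m^2+a^2qm)$ for a constant $c_H\ge r$.

Fix $X$ and $Y$, and let $\mathcal G_F$ be the graph when they are switched on in pass $F$. By inclusion–exclusion,
$$\sum_{F\subseteq E'}(-1)^{|E'\setminus F|}\,\#_H(\mathcal G_F)$$
counts the copies of $H$ in $\mathcal G_{E'}$ that use every class in $E'$. The number of such copies with no secret edge does not depend on $y$, so we can subtract it.

Each remaining copy has $\ell$ edges and uses all $\ell$ classes, so it has exactly one edge in each. It meets all $r$ parts, so it has exactly one vertex in each. Because $u$ and $v$ have degree at least $2$, its row lies in $X$ and its column lies in $Y$. Conversely, a secret edge in $X\times Y$ and one vertex from each other part determine exactly one such copy. So there are $m^{r-2}y(X,Y)$ remaining copies.

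We obtain a private algorithm for $\mathsf{Rectangles}_{a,q}$ with accuracy $2^{\ell-1}\alpha/m^{r-2}$. Let $m$ be the largest power of $2$ not exceeding $N/(2c_H)$. Since $T\ge N^2$, we have $c_Hm^2\le T/2$. Choose $a$ by Lemma 4.4 with $T'=T/(2c_H)$ and $N'=m$, so that the stream has length at most $T$. Lemma 4.3 gives $\alpha=\Omega(m^{r-2}\sqrt{aq})=\Omega(\Psi_H)$.

**(Case 2) $H$ is a star.** Let $m=\lfloor N/3\rfloor$ and $q=1$. Let $a$ be the largest power of $2$ not exceeding $\min(m,\sqrt{T/N})$. Give each row $i$ its own partner vertex, and insert the edge between them if $y[i,1]=1$. Otherwise send $\bot$. Then switch each $X\in\mathcal R_a$ on and off, using $m$ common auxiliary vertices. This takes $a+2a^2m\le T$ steps and $2a+m\le N$ vertices.

The number of copies of $H$ is $\sum_w\binom{d_w}{r-1}$. When $X$ is switched on, it equals
$$m\binom{|X|}{r-1}+|X|\binom m{r-1}+y(X,\{1\})\binom m{r-2}.$$
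The first two terms are known. Lemma 4.3 therefore gives $\alpha\ge\binom m{r-2}\sqrt a/20=\Omega(\Psi_H)$. ∎

## 5 Item-level private mechanisms for $\mathsf{Triangles}$

We apply periodic recomputation [JRSS23] to the function $\tau_D$ of Section 3.2. Its bias is small on every stream, because few vertices can have high degree.

*Proof of Theorem 1.7.* In $\tau_D(A_t)$, every triangle has weight in $[0,1]$. The weight is $1$ unless the triangle contains a vertex of degree above $D$. The graph has at most $T$ edges, so there are at most $2T/D$ such vertices, and each lies in at most $T$ triangles. Hence $\tau_D(A_t)$ is within $2T^2/D$ of the triangle count. It is exact if $D=N$.

Release a noisy value of $\tau_D(A_t)$ at every multiple of an integer $b$. In between, repeat the last answer, which is initially $0$. By Lemma 3.7, $\tau_D$ moves by at most $3Db$ between releases. The graphs of item-neighbors differ in at most one edge at all times, so each of the at most $T/b$ releases has sensitivity $3D$.

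For $\delta>0$, let $\rho=\varepsilon^2/(16\ln(1/\delta))$ and $b=\lceil T^{1/3}\rceil$. Add Gaussian noise of standard deviation $3D\sqrt{T/(b\rho)}$. Privacy follows from Lemmas 2.2 and 2.3, and the error relative to $\tau_D$ is $\tilde O(T^{1/3}D)$. With $D=\min(N,\lceil T^{5/6}\rceil)$, the total error is $\tilde O(\min(T^{7/6},T^{1/3}N))$.

For $\delta=0$, let $b=\lceil\sqrt T\rceil$. The vector of releases has $\ell_1$-sensitivity at most $3DT/b$, so Laplace noise of scale $3DT/(b\varepsilon)$ gives $(\varepsilon,0)$-DP [DMNS06]. The error relative to $\tau_D$ is $\tilde O(T^{1/2}D)$. With $D=\min(N,\lceil T^{3/4}\rceil)$, the total error is $\tilde O(\min(T^{5/4},T^{1/2}N))$.

In both cases, always answering $0$ has error at most $N^3$. ∎

## Appendix A: Concentration inequalities

Let $\lambda\ge1$. Each bound below holds except with probability at most $2e^{-\lambda}$.

**Lemma A.1.** A centered Gaussian with standard deviation $s$ has absolute value at most $s\sqrt{2\lambda}$. An $N\times N$ matrix of independent standard Gaussians has operator norm at most $2\sqrt N+\sqrt{2\lambda}$ [DS01].

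**Lemma A.2.** Let $S$ be uniform in $\{\pm1/\sqrt k\}^{N\times k}$.

1. For a fixed $N\times N$ matrix $M$, we have $|\langle M,SS^\top-I\rangle|=O(\lambda\|M\|_F/\sqrt k)$.
2. For a fixed matrix $M$ with $N$ columns, we have $\|MS\|_F^2=O(\lambda\|M\|_F^2)$.

*Proof.* The Hanson–Wright inequality [RV13] states that, for a vector $\zeta$ of independent uniform signs and a fixed square matrix $W$,
$$\Pr\big[|\zeta^\top W\zeta-\operatorname{tr}W|>u\big]\le2\exp\big(-c\min(u^2/\|W\|_F^2,\ u/\|W\|)\big),$$
where $c>0$ is an absolute constant. The quantity $\langle M,SS^\top\rangle$ is such a form, with $W$ block diagonal and consisting of $k$ blocks $M/k$. We have $\operatorname{tr}W=\operatorname{tr}M$ and $\|W\|\le\|W\|_F=\|M\|_F/\sqrt k$. Taking $u$ to be a large constant times $\lambda\|W\|_F$ proves Item 1.

For Item 2, write $\|MS\|_F^2=\|M\|_F^2+\langle M^\top M,SS^\top-I\rangle$. Then apply Item 1, using $\|M^\top M\|_F\le\|M\|_F^2$. ∎
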